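\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\ri}{\longrightarrow}
\newcommand{\hZ}{{h\Z_2}}
\newcommand{\tZ}{{t\Z_2}}
\newcommand{\wH}{\widehat H}
\newcommand{\wL}{\widehat L}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Met}{Met}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Exactness of localization in symmetric $L$-theory]
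{Exactness of noncommutative localization\\ in symmetric $L$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for an arbitrary
noncommutative (Cohn) localization $A\to\sigma^{-1}A$ of a ring with
involution to have a localization exact sequence of symmetric $L$-groups.
The obstruction groups are annihilated by $8$, and this bound is attained.
Stable flatness is not necessary for exactness. Contrary to a theorem of
Ranicki it is not sufficient either, even for injective localizations of
finite-dimensional algebras. We prove a corrected form of that theorem, in
which stable flatness is only required at the prime $2$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $A$ be a ring with involution, and let $B=\sigma^{-1}A$ be its
noncommutative localization at a self-dual set $\sigma$ of morphisms of
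f.g.\ projective $A$-modules. Vogel \cite{Vogel} proved that the quadratic
$L$-groups of $A$ and $B$ always differ by the cobordism groups of
$B$-contractible Poincar\'e complexes over $A$. The symmetric analogue
would be an exact sequence
\[
\dots\ri L^n(A)\ri L^n_I(B)\ri L^n(A,\sigma)\ri L^{n-1}(A)\ri\dots
\tag{$*$}
\]
with $I=\operatorname{im}(K_0(A)\to K_0(B))$. Ranicki \cite{R81} constructed
$(*)$ for injective Ore localizations. He withdrew the claim of
\cite[Proposition 25.4]{R98} that it exists for every $\sigma$, and in
\cite[Theorems 0.2(ii), 2.5]{R09} asserted it for the \emph{stably flat}
localizations, those with
\[
\Tor^A_i(B,B)~=~0\quad(i\geq1).
\]
The same assertion is \cite[Theorem 12.5]{NR01}.
\medskip

There is always an exact sequence like $(*)$ with $L^n_I(B)$ replaced by
the cobordism group $\Gamma^n(A\to B)$ of symmetric complexes over $A$
which become Poincar\'e over $B$. Let $\Delta^n(A,\sigma)$ be the relative
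groups in
\[
\dots\ri\Gamma^n(A\to B)\ri L^n_I(B)\ri\Delta^n(A,\sigma)\ri
\Gamma^{n-1}(A\to B)\ri\dots~.
\]
We call $(A,\sigma)$ \emph{$L$-exact} if $\Delta^*(A,\sigma)=0$, so that
$(*)$ is defined and exact. Symmetric $L$-theory has a periodic and a
nonperiodic version, recalled in \S1. Our statements apply to both unless
one is specified.
\medskip

In \S\S1,2 we bound the failure of $L$-exactness, and show that the bound
is reached by stably flat localizations (Proposition \ref{eight}, Theorems
\ref{finite}, \ref{realize}):

\begin{theorem}\label{A}
{\rm (i)} $8\Delta^*(A,\sigma)=0$ for all $A$ and $\sigma$.\\
{\rm (ii)} For every ring with involution $R$ there is an injective stably
flat localization $A\to B$, with $A$ f.g.\ free as an $R$-module, such that
$\Delta^*(A,\sigma)$ is the hyperquadratic $L$-theory $\wL^*(R)$. For $R=\Z$
this gives $\Delta^0(A,\sigma)=\Z_8$. For $R$ an algebraically closed field
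of characteristic $2$ it gives
\[
L^*(A)~=~L^*(A,\sigma)~=~0~,\qquad L^0_I(B)~\neq~0~.
\]
{\rm (iii)} There is a stably flat localization of a finite ring for which
$L^1(A,\sigma)\to L^0(A)\to L^0_I(B)$ is not exact.\hfill$\Box$
\end{theorem}

Thus \cite[Theorem 0.2(ii)]{R09} is false as stated. Remark \ref{gap}
locates the error, which does not affect the chain complex lifting theorem
or the quadratic sequence of that paper.
\medskip

In \S3 we find the condition which does govern exactness. Let $\Lambda$ be
the derived localization of $A$, which equals $B$ in the stably flat case.
For a ring with involution $R$ let $N_R$ be the Tate complex $R^\tZ$,
truncated below degree $0$ in the nonperiodic version. Using derived tensor
products, put
\[
Y~=~\cof\big(N_A\otimes_A\Lambda\otimes_AN_A\ri N_B\otimes_BN_B\big)~.
\]
There are also a relative $Q$-group spectrum $V$ and two maps $f,r:V\to Y$,
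with a fibre sequence $Y_\hZ\to V\xrightarrow{r}Y$. We prove (Theorems
\ref{crit}, \ref{poly}):

\begin{theorem}\label{B}
Let $A\to B$ be any noncommutative localization of a ring with involution.\\
{\rm (i)} $(A,\sigma)$ is $L$-exact if and only if $f-r:V\to Y$ is an
equivalence. In particular it is $L$-exact if $Y\simeq0$.\\
{\rm (ii)} $(A[t],\sigma)$, with $\overline t=t$, is $L$-exact if and only if
$Y\simeq0$.\hfill$\Box$
\end{theorem}

The polynomial variable cannot be removed from (ii): in Example
\ref{galois} $(A,\sigma)$ is $L$-exact although $Y\not\simeq0$. In \S4 we
deduce a localization theorem with hypotheses on $\Tor$-groups (Theorem
\ref{suff}):

\begin{theorem}\label{C}
Suppose that
\begin{itemize}
\item[(a)] $\Tor_i^A(B,B)$ is uniquely $2$-divisible for every $i\geq1$,
\item[(b)] there is an integer $d$ such that $\Tor_i^A(B,M)=0$ for all $i>d$
and all $A$-modules $M$ with $2M=0$.
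\end{itemize}
Then $(A,\sigma)$ is $L$-exact in the periodic theory. It is $L$-exact in the
nonperiodic theory if in addition
\begin{itemize}
\item[(c)] $\Tor_i^A(B,\wH^j(\Z_2;A))=0$ for all $i\geq1$ and $j=0,1$.
\hfill$\Box$
\end{itemize}
\end{theorem}

Neither (a) nor (b) can be omitted from the first assertion, and (c) cannot
be omitted from the second.
\medskip

We use the Poincar\'e categories of Calm\`es et al.\ \cite{C1,C2,C3}. Their
localization theorem for Verdier quotients is our starting point. In
\cite[\S\S1.4, 4.4]{C2} they give base change conditions under which a ring
localization is such a quotient, and treat Ore localizations. The proof of
Theorem \ref{C} checks a condition of that kind. The computation of
hyperquadratic $L$-groups by chain bundles is due to Weiss \cite{W85}, and
was extended to the nonlinear setting by Weiss and Williams \cite{WW}. The
same equalizer appears in Dotto, Moi and Patchkoria \cite{DMP}, who announce
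a general comparison with $L$-theory by Harpaz, Nikolaus and Shah. We prove
the version we need in Proposition \ref{weiss}, without claiming it as new.
Our treatment of the chain bundle of $A[t]$ follows the computations of
Connolly and Ranicki \cite{CR} and Banagl and Ranicki \cite{BR}.

\section{The symmetric $L$-groups of a localization}

\begin{hypothesis}
Throughout, $A$ is a ring with involution, $\sigma$ is a set of morphisms of
f.g.\ projective left $A$-modules which is closed under duality, and
$B=\sigma^{-1}A$. We fix a central unit $\epsilon\in A$ with
$\epsilon\overline\epsilon=1$. All forms are $\epsilon$-symmetric or
$\epsilon$-quadratic, and $\epsilon$ is omitted from the notation.
\hfill$\Box$
\end{hypothesis}

We write $\Perf(R)\subset D(R)$ for the stable $\infty$-categories of perfect
and of all $R$-module chain complexes, and $\pi_*$ for homology. Tensor
products of complexes are derived. The involution is used to form the tensor
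product of two left modules.
\medskip

A \emph{Poincar\'e category} \cite{C1} is a small stable $\infty$-category
$\cC$ with a quadratic functor $\Phi$ from $\cC^{\rm op}$ to spectra, whose
bilinear part is $\hom(x,Dy)$ for a duality $D$. There is a natural fibre
sequence
\[
\Phi^q(x)~=~\hom(x,Dx)_\hZ\ri\Phi(x)\xrightarrow{~\ell~}\lambda(x)
\]
with $\lambda$ exact, so that $\lambda=\hom(-,N)$ for an object $N$ of
$\Ind(\cC)$. We shall mostly use the covariant functors
\[
C\otimes C'~=~\hom(DC,C')~,\qquad Q(C)~=~\Phi(DC)~,
\]
extended to $\Ind(\cC)$ so as to preserve filtered colimits. For $M$ in
$\Ind(\cC)$ we then have a fibre sequence and a forgetful map
\begin{equation}\label{Q}
(M\otimes M)_\hZ\ri Q(M)\xrightarrow{~r~}M\otimes N~,\qquad
f~:~Q(M)\ri M\otimes M~.
\end{equation}
The map $f$ factors through a map $Q(M)\to(M\otimes M)^\hZ$ whose restriction
to $(M\otimes M)_\hZ$ is the norm.

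The spectrum $L(\cC,\Phi)$ has $\pi_n$ the cobordism group of Poincar\'e
objects of $(\cC,\Sigma^{-n}\Phi)$. The \emph{hyperquadratic} $L$-spectrum is
\[
\wL(\cC,\Phi)~=~\cof\big(L(\cC,\Phi^q)\ri L(\cC,\Phi)\big)~.
\]

Let $R$ be a ring with involution, with $\Z_2$ acting by
$T(a)=\epsilon\overline a$. The \emph{periodic} symmetric structure on
$\Perf(R)$ is $Q_R(C)=(C\otimes_RC)^\hZ$. Its object $N$ is $N_R=R^\tZ$, with
\[
\pi_j(R^\tZ)~=~\wH^{-j}(\Z_2;R)~,\qquad b\cdot a~=~ba\overline b~.
\]
The \emph{nonperiodic} structure is the pullback of the periodic one along
$C\otimes_R\tau_{\geq0}R^\tZ\to C\otimes_RR^\tZ$, and has
$N_R=\tau_{\geq0}R^\tZ$. For $n\geq0$ its $L$-groups are the original groups
of \cite{R80}, defined by $n$-dimensional complexes \cite[\S1.2]{C3}. In
either version we write $L^n(R)$, $\wL^n(R)$ for the symmetric and
hyperquadratic groups, and $L_n(R)$ for the quadratic groups.
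\medskip

Let $\cT\subset\Perf(A)$ consist of the complexes $C$ with
$B\otimes_AC\simeq0$, and let $\cG=\Perf(A)/\cT$. Let
$\Perf_I(B)\subset\Perf(B)$ consist of the complexes with projective class in
$I$. We use three known results.

\begin{itemize}
\item[(1)] (\cite[\S\S1.1, 4.4]{C2}) The quotient of a Poincar\'e category by
a thick subcategory closed under duality is a Poincar\'e category, with the
left Kan extension of $\Phi$. The $L$-spectra of the subcategory, the
category and the quotient form a fibre sequence.
\item[(2)] (\cite{NR01,NR04,Dwyer}) $\cT$ is the thick subcategory generated
by the cones of $\sigma$. Call $M\in D(A)$ \emph{local} if $\hom(K,M)\simeq0$
for all $K\in\cT$. The local complexes form $\Ind(\cG)$, and the localization
functor is $\Lambda\otimes_A-$ for a connective differential graded $A$-ring
$\Lambda$ with $\pi_0\Lambda=B$. The map $\Lambda\to B$ is an equivalence if
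and only if $B$ is stably flat.
\item[(3)] (\cite{Vogel}, \cite[Theorem 2.4]{R09}) The functor
$\cG\to\Perf_I(B)$ induces isomorphisms of quadratic $L$-groups.
\end{itemize}

Restrict the chosen symmetric structure from $\Perf(A)$ to $\cT$, and extend
it to $\cG$ as in (1). The groups of the Introduction are
\[
L^n(A,\sigma)=\pi_{n-1}L(\cT)~,\quad \Gamma^n(A\to B)=\pi_nL(\cG)~,\quad
L^n_I(B)=\pi_nL(\Perf_I(B))~,
\]
and $\Delta^n(A,\sigma)$ is $\pi_n$ of the cofibre of
$L(\cG)\to L(\Perf_I(B))$. By (3) this is also the cofibre of
$\wL(\cG)\to\wL(\Perf_I(B))$.

\begin{lemma}\label{quot}
The functors $Q$ and $\otimes$ of $\cG$ are the restrictions of $Q_A$ and
$\otimes_A$ to local complexes. The object $N$ of $\cG$ is
$\Lambda\otimes_AN_A$, and $N\otimes_AN_A\to N\otimes_AN$ is an equivalence.
\end{lemma}

\begin{proof}
Let $M$ be local. Maps to $M$ from the image in $\cG$ of a perfect complex
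$C$ are the same as maps $C\to M$ in $D(A)$. So the value at $M$ of the Kan
extension is the colimit of $Q_A(C)$ over the maps $C\to M$, which is
$Q_A(M)$. The same applies to the bilinear part, and to the linear part
$M\mapsto M\otimes_AN_A$. For $K\in\cT$ we have
$K\otimes_AM=\hom(DK,M)\simeq0$. The fibre of $N_A\to\Lambda\otimes_AN_A$ is a
filtered colimit of such $K$, so that
$M\otimes_AN_A\simeq M\otimes_A(\Lambda\otimes_AN_A)$.
\end{proof}

The next proof is a relative form of the $E_8$ argument of \cite[\S8]{R80}.

\begin{prop}\label{eight}
$8\Delta^n(A,\sigma)=0$ for all $n$.
\end{prop}

\begin{proof}
Product with a nonsingular symmetric form $\beta$ on $\Z^k$ is a Poincar\'e
endofunctor of $\Perf(R)$, natural in $R$. In the nonperiodic case this uses
that the induced map $\tau_{\geq0}R^\tZ\to(R^\tZ)^k$ lifts uniquely to the
connective cover. The functor preserves $\cT$ and $\Perf_I(B)$, so it induces
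an endomorphism $\beta_*$ of $\Delta^n(A,\sigma)$. This is additive in $\beta$,
and $\langle1\rangle_*=1$.

A quadratic refinement of $\beta$ gives a natural factorization of the functor
through the quadratic structure on $\Perf(R)$. In that case $\beta_*$ factors
through the quadratic analogue of $\Delta^n$, which is zero by (3). Hence
$(E_8)_*=0$. The isometry
$E_8\oplus\langle-1\rangle\cong\langle1\rangle^{\oplus8}\oplus\langle-1\rangle$
gives $(E_8)_*=8$.
\end{proof}

\section{Stably flat counterexamples}

The examples are rings with no Tate cohomology whose localizations do have
Tate cohomology. If $\wH^*(\Z_2;A)=0$ then $N_A\simeq0$. Every symmetric
structure on a perfect $A$-module complex then has a unique quadratic
refinement, and by (3)
\begin{equation}\label{acyclic}
\begin{gathered}
L^*(A)=L_*(A)~,\qquad L^*(A,\sigma)=L_*(A,\sigma)~,\\
\Gamma^*(A\to B)=L^I_*(B)~,\qquad \Delta^*(A,\sigma)=\wL^*_I(B)~.
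\end{gathered}
\end{equation}

Let $S=\Z[x,y]/(x^2,y^2)$, $z=xy$, $S_0=\Z\oplus\Z z$ and
$S_1=\Z x\oplus\Z y$. Let $\theta$ be the automorphism of $S$ with
$\theta(x)=y$, $\theta(y)=-x$. Then $\theta(z)=-z$, and $\theta^2=(-1)^i$ on
$S_i$. Consider the subring
\[
U~=~\begin{pmatrix}S_0&\Z y&\Z z\\ \Z x&S_0&S_1\\ \Z z&S_1&S_0\end{pmatrix}
~\subset~M_3(S)~,
\]
with rows and columns numbered $0,1,2$. It is free abelian of rank $14$. Put
\[
\alpha(a)_{ij}=\theta(a_{ji})~,\qquad u=(1+z)\diag(1,-1,1)~,\qquad
e=\diag(0,1,1)~.
\]
Then $\alpha$ is an anti-automorphism of $U$, with
\[
\alpha^2(a)=uau^{-1}~,\qquad\alpha(u)=u^{-1}~,\qquad\alpha(e)=e~.
\]
It follows that $\tau(a)=\alpha(a)u$ is an additive map with $\tau^2=1$.

\begin{lemma}\label{U}
{\rm (i)} $U$ is a free $\Z[\Z_2]$-module under $\tau$.\\
{\rm (ii)} $U/UeU=\Z$. For every ring $R$ the projection $U\otimes_\Z R\to R$
is the localization inverting $1-e$, and it is stably flat.
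\end{lemma}

\begin{proof}
(i) The map $\tau$ interchanges the $(i,j)$ and $(j,i)$ entries. On each
diagonal entry $\tau(1)=\pm(1+z)$, so that $1,\tau(1)$ is a basis of $S_0$.

(ii) The ideal $UeU$ contains every entry other than the $(0,0)$ entry, which
it meets in $\Z yx=\Z z$. Inverting the idempotent $1-e$ is the same as
setting $e=0$. Let $P_0,P_1,P_2$ be the columns of $U$, which are projective
left modules. We claim that
\[
\dots\xrightarrow{~x~}P_2\xrightarrow{~x~}P_1\xrightarrow{~x~}P_2
\xrightarrow{~x~}P_1\xrightarrow{~x~}P_0\ri\Z\ri0
\]
is exact. Indeed, writing columns as triples,
\[
\begin{array}{lll}
P_1=(\Z y,S_0,S_1)~,& xP_1=(\Z z,\Z x,\Z z)~,&
\ker(x|P_1)=(0,\Z z,\Z x)~,\\[.5ex]
P_2=(\Z z,S_1,S_0)~,& xP_2=(0,\Z z,\Z x)~,&
\ker(x|P_2)=(\Z z,\Z x,\Z z)~,
\end{array}
\]
and the kernel of $P_0\to\Z$ is $(\Z z,\Z x,\Z z)$. The terms are free abelian,
so tensoring with $R$ gives a projective resolution of $R$ over
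$U\otimes_\Z R$. Its terms of positive degree are summands of
$(U\otimes_\Z R)e$, and so vanish after base change to $R$.
\end{proof}

\begin{theorem}\label{finite}
Let $A=U\otimes_\Z\F_2$, with involution $\alpha$, and let $\epsilon=1+z$,
$\sigma=\{1-e\}$. Then $B=\F_2$ is stably flat over $A$. The kernel of
$L^0(A)\to L^0(B)$ contains an element which is not represented by any
$B$-contractible symmetric Poincar\'e complex.
\end{theorem}

\begin{proof}
Modulo $2$ the unit $u=\epsilon$ is central, $\alpha$ is an involution and
$\tau=T$. By Lemma \ref{U} the localization is stably flat and
$\wH^*(\Z_2;A)=0$. The quadratic form $\psi$ on $A^2$ given by
\[
\psi~=~\begin{pmatrix}1&1\\0&1\end{pmatrix}~,\qquad
\psi+\epsilon\psi^*~=~\begin{pmatrix}z&1\\1+z&z\end{pmatrix}
\]
is nonsingular. Over $\F_2$ its symmetrization is hyperbolic, so the class of
the symmetrization lies in the kernel. Suppose that this class were
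represented by a $B$-contractible complex. The cobordism would have a
quadratic refinement extending $\psi$, giving
$B\otimes_A\psi=0\in L_0(\F_2)$. But $B\otimes_A\psi$ has Arf invariant $1$.
\end{proof}

\begin{remark}\label{gap}
This argument allows arbitrary bounded complexes, so it applies whatever
dimension restrictions are placed on the cycles of $L^*(A,\sigma)$.

The proof of \cite[Theorem 2.5]{R09} identifies $Q^n(B\otimes_AC)$ with the
direct limit of the groups $Q^n(C')$ over the maps $C\to C'$ of perfect
complexes which become equivalences over $B$. The dimensions of the $C'$ need
not be bounded, and then $\Z_2$-hypercohomology need not commute with the
limit. In Theorem \ref{finite} the limit is the quadratic group
$Q_n(B\otimes_AC)$. For $C=A$ and $n=0$ the comparison map is
$1+T=0:\F_2\to\F_2$.
\hfill$\Box$
\end{remark}

We now make the localization injective, and allow any coefficient ring and
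any $\epsilon$.

\begin{theorem}\label{realize}
For every ring with involution $R$ there is an injective stably flat
localization $A\to B$, with $A$ f.g.\ free as an $R$-module, such that
$I=K_0(B)$, $\wH^*(\Z_2;A)=0$ and $\Delta^*(A,\sigma)\cong\wL^*(R)$.

If $R=\Z$ and $\epsilon=1$ then $\Delta^0(A,\sigma)=\Z_8$. If $R$ is an
algebraically closed field of characteristic $2$ with the identity involution
then $L^*(A)=L^*(A,\sigma)=0$ and $L^0_I(B)\neq0$.
\end{theorem}

\begin{proof}
For $P\in M_2(U)$ let $P^\alpha$ be obtained by transposing and applying
$\alpha$ to the entries. The matrix
$h=\left(\begin{smallmatrix}0&1\\u&0\end{smallmatrix}\right)$ satisfies
$h^\alpha u=h$. Hence $\overline P=h^{-1}P^\alpha h$ is an involution on
$M_2(U)$, and it fixes $e$. Left multiplication by $h$ carries it to
$P\mapsto P^\alpha u$, which interchanges the off-diagonal entries and is
$\tau$ on the diagonal ones. By Lemma \ref{U}(i), $M_2(U)$ is a free
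$\Z[\Z_2]$-module. So
\[
A_1~=~M_2(U)\otimes_\Z R
\]
is an induced $\Z[\Z_2]$-module, and $\wH^*(\Z_2;A_1)=0$. By Lemma
\ref{U}(ii), $B_1=A_1/A_1eA_1=M_2(R)$ is a stably flat localization of $A_1$.
Its involution is adjoint to the hyperbolic symmetric form on $\Z^2$, so that
$\wL^*(B_1)\cong\wL^*(R)$ by Morita invariance. The map
$K_0(A_1)\to K_0(B_1)$ is onto, because the ring morphism splits.

Let $A$ be the ring of upper triangular $3\times3$ matrices over $A_1$, with
matrix units $E_{ij}$ $(1\leq i\leq j\leq3)$ and involution
$(\overline a)_{ij}=\overline{a_{4-j,4-i}}$. The involution permutes the
entries, so $A$ and $M_3(A_1)$ have no Tate cohomology. Let $\sigma$ consist of
the right multiplications
\[
E_{13}:AE_{11}\to AE_{33}~,\quad eE_{12}:AeE_{11}\to AeE_{22}~,\quad
eE_{23}:AeE_{22}\to AeE_{33}~.
\]
The first is self-dual, and the other two are dual to each other.

Inverting $E_{13}$ gives
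\[
A\ri A'=M_3(A_1)\times A_1~;~a\mapsto(a,a_{22})~.
\]
To see this, let $w$ be the inverse of $E_{13}$ in a ring under $A$. It
commutes with $A_1$, and $p=E_{23}wE_{12}$ is an idempotent under $E_{22}$ with
$E_{12}p=E_{12}$ and $pE_{23}=E_{23}$. Thus $E_{11},p,E_{33}$ are the diagonal
elements of a system of matrix units, and $E_{22}-p$ is the unit of the second
factor.

As a left $A$-module, $M_3(A_1)=(AE_{33})^3$ is projective. The factor $A_1$ is
the cokernel of the injection $E_{12}:AE_{11}\to AE_{22}$, which remains
injective over $A'$. Hence $A'$ is stably flat over $A$. Over $A'$ the other
two morphisms of $\sigma$ are isomorphisms in the first factor, and are
$0\to A_1e$ and $A_1e\to0$ in the second. Therefore
\[
B~=~M_3(A_1)\times B_1~.
\]
The map $A\to B$ is injective. It is stably flat, since
$B\otimes_AB\simeq B\otimes_{A'}(A'\otimes_AA')\otimes_{A'}B\simeq B$. The
summands of sums of copies of $AE_{11}$ and $AE_{22}$ show that $I=K_0(B)$. By
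\eqref{acyclic}
\[
\Delta^*(A,\sigma)~=~\wL^*(B)~=~\wL^*(B_1)~\cong~\wL^*(R)~,
\]
and $\wL^0(\Z)=\Z_8$ by \cite{R80}.

Finally, let $R=k$ be algebraically closed of characteristic $2$. The
quadratic $L$-groups of a finite-dimensional $k$-algebra with $k$-linear
involution are unchanged on dividing by the radical \cite{Wall}. By Morita
invariance they are therefore sums of copies of $L_*(k)$. This is zero, being
$k/\{a+a^2\}$ in even degrees and $0$ in odd degrees. So $L_*(A)=L_*(B)=0$, and
$L_*(A,\sigma)=0$ by (1) and (3). By \eqref{acyclic} the symmetric groups of $A$
and $(A,\sigma)$ vanish too. On the other hand $L^0(B)$ has the direct summand
$L^0(k)=\Z_2$.
\end{proof}

\section{Chain bundles and the criterion for exactness}

Let $(\cC,\Phi)$ be a Poincar\'e category. Following Weiss \cite{W85}, a
\emph{chain bundle} is an object $C\in\cC$ with a map $\gamma:C\to N$. Put
\[
\begin{array}{l}
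F(C,\gamma)~=~\fib\big((1\otimes\gamma)f-r:Q(C)\to C\otimes N\big)~,\\[1ex]
F(\cC)~=~\fib\big(f-r:Q(N)\to N\otimes N\big)~.
\end{array}
\]
The chain bundles form a filtered category, and $F(\cC)$ is the colimit of the
$F(C,\gamma)$. A \emph{normal complex} is a chain bundle together with a point
of $\Omega^\infty F(C,\gamma)$. In terms of $y=DC$, such a point is a form
$q\in\Omega^\infty\Phi(y)$ with a homotopy $\gamma q_\sharp\simeq\ell(q)$, where
$q_\sharp:y\to Dy$ is the adjoint of $q$.

\begin{prop}\label{weiss}
There are isomorphisms $\pi_n\wL(\cC,\Phi)\cong\pi_nF(\cC)$, natural for
Poincar\'e functors.
\end{prop}

\begin{proof}
Replacing $\Phi$ by $\Sigma^{-n}\Phi$ desuspends both spectra $n$ times, so we
may take $n=0$.

Recall from \cite[\S2.3]{C1} the Poincar\'e category $\Met(\cC,\Phi)$ of arrows
$w\to x$, with quadratic functor $\fib(\Phi(x)\to\Phi(w))$. Its Poincar\'e
objects are the null-cobordisms in $(\cC,\Phi)$, and its $L$-spectrum is zero.
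Let $\cE=\cE(\cC,\Phi)$ be the pullback of
\[
\Met(\cC,\Sigma\Phi)\ri(\cC,\Sigma\Phi)\longleftarrow(\cC,\Sigma\Phi^q)~.
\]
It is the category of arrows $w\to x$ with the quadratic functor
$\Psi=\cof(\Phi^q(x)\to\Phi(w))$. The arrows $w\to0$ form the subcategory
$(\cC,\Phi)$, and the quotient is $(\cC,\Sigma\Phi^q)$. Compare the fibre
sequence (1) with the one for $\cE(\cC,\Phi^q)=\Met(\cC,\Sigma\Phi^q)$, which has
the same quotient. This gives a natural equivalence
$L(\cE)\simeq\wL(\cC,\Phi)$.

We next identify the Poincar\'e objects of $\cE$. The algebraic Thom
construction \cite[\S2.4]{C1} is a natural equivalence from the space of
Poincar\'e objects of $\Met(\cC,\Sigma\Phi)$ to the space of all pairs $(y,q)$
with $q\in\Omega^\infty\Phi(y)$. It sends $w\to x$ to $y=\fib(w\to x)$, with the
form given by the natural map $\cof(\Phi(x)\to\Phi(w))\to\Phi(y)$, and it
identifies $y\to w$ with $q_\sharp:y\to Dy$. Since $\lambda$ is exact,
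\[
\Psi(w\to x)~\simeq~\cof\big(\Phi(x)\to\Phi(w)\big)\times_{\lambda(y)}\lambda(w)~.
\]
A lift to $\cE$ therefore consists of a point
$\gamma\in\Omega^\infty\lambda(Dy)$ and a homotopy
$\gamma q_\sharp\simeq\ell(q)$. So the Poincar\'e objects of $\cE$ are the normal
complexes. Taking the class in the colimit defines a natural additive map from
their equivalence classes to $\pi_0F(\cC)$. It is onto, because the colimit is
filtered.

It remains to show that a normal complex has class zero if and only if it is
null-cobordant in $\cE$. The categories $\Met(\cE(\cC,\Phi))$ and
$\cE(\Met(\cC,\Phi))$ agree, compatibly with the boundary functors to $\cE$: both
consist of the commutative squares in $\cC$, and their quadratic functors differ
by interchanging a fibre and a cofibre. So null-cobordisms in $\cE$ are normal
complexes in $\Met(\cC,\Phi)$. The linear part of $\Met(\cC,\Phi)$ is represented
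by $0\to N$, and the dual of $v\to y$ is $\fib(Dy\to Dv)\to Dy$. A chain bundle on
this dual is thus a map $\gamma':Dv\to N$. Let $\gamma:Dy\to N$ be its
restriction. The natural formula
\[
\hom\big((v\to y),(a\to b)\big)~\simeq~\fib\big(\hom(y,b)\to\hom(v,b/a)\big)
\]
shows that the spectrum $F$ of this chain bundle in $\Met(\cC,\Phi)$ is the fibre
of $F(Dy,\gamma)\to F(Dv,\gamma')$. Hence a normal complex is null-cobordant
exactly when it vanishes after some map of chain bundles, that is, when its class
in the colimit is zero.
\end{proof}

From now on $N=\Lambda\otimes_AN_A$. By Lemma \ref{quot}
\[
F(\cG)~=~\fib\big(f-r:Q_A(N)\to N\otimes_AN\big)~,\qquad
N\otimes_AN~\simeq~N_A\otimes_A\Lambda\otimes_AN_A~.
\]
Write $F(R)$ for $F(\Perf(R))$, and note that $F(\Perf_I(B))=F(B)$, since the
$\Ind$-categories agree. The natural map $N\to N_B$ defines
\[
V~=~\cof\big(Q_A(N)\to Q_B(N_B)\big)~,\qquad
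Y~=~\cof\big(N\otimes_AN\to N_B\otimes_BN_B\big)~.
\]
The transposition $T$ acts on $Y$. By \eqref{Q} there are a fibre sequence and a
factorization
\begin{equation}\label{VY}
Y_\hZ\ri V\xrightarrow{~r~}Y~,\qquad f~:~V\ri Y^\hZ\ri Y~,
\end{equation}
such that the composite $Y_\hZ\to V\to Y^\hZ$ is the norm.

\begin{theorem}\label{crit}
For all $A$ and $\sigma$ there is an exact sequence
\[
\dots\ri\pi_nF(\cG)\ri\pi_nF(B)\ri\Delta^n(A,\sigma)\ri\pi_{n-1}F(\cG)\ri\dots~.
\]
The pair $(A,\sigma)$ is $L$-exact if and only if $f-r:V\to Y$ is an equivalence.
This is the case if $Y\simeq0$.
\end{theorem}

\begin{proof}
The groups $\Delta^*$ are the relative groups of $\wL(\cG)\to\wL(\Perf_I(B))$, so
the sequence is given by Proposition \ref{weiss}. The cofibre of $F(\cG)\to F(B)$
is the fibre of $f-r:V\to Y$. If $Y\simeq0$ then $V\simeq0$ by \eqref{VY}.
\end{proof}

Extend the involution to $A[t]$ by $\overline t=t$, and write $\sigma$ also for the
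induced set of morphisms over $A[t]$. The localization is $B[t]$.

\begin{theorem}\label{poly}
The pair $(A[t],\sigma)$ is $L$-exact if and only if $Y\simeq0$.
\end{theorem}

\begin{proof}
We first compute the spectra $V'$, $Y'$ belonging to $(A[t],\sigma)$. Let $(R,M)$
be either $(A,N)$ or $(B,N_B)$. The following identifications are natural for the
map from the first pair to the second.

For a perfect $R$-module complex $C$ we have
$C[t]\otimes_{R[t]}C[t]=\bigoplus_{k\geq0}(C\otimes_RC)t^k$. Homotopy fixed points
and the Tate construction commute with this sum, since $C\otimes_RC$ is bounded.
Thus
\[
Q_{R[t]}(C[t])~=~\bigoplus_{k\geq0}Q_R(C)t^k~,\qquad
N_{R[t]}~=~\bigoplus_{k\geq0}N_Rt^k~,
\]
with $f$ and $r$ acting termwise. By filtered colimits this holds for all
$C\in D(R)$.

The endomorphism $t$ of $C[t]$ induces multiplication by $t^2$ on
$C[t]\otimes_{R[t]}C[t]$. So in the module structure of $N_{R[t]}$ the element $t$
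carries $N_Rt^k$ to $N_Rt^{k+2}$. Hence $N_{R[t]}\simeq(N_R\oplus N_R)[t]$, where
for $j=0,1$ the term $N_Rt^{2k+j}$ is $t^k$ times the $j$th copy of $N_R$. An
$A[t]$-module complex is local if and only if it is local over $A$, so localization
commutes with $C\mapsto C[t]$. The module which takes the place of $M$ over $R[t]$ is
therefore $(M_0\oplus M_1)[t]$, with $M_0=M_1=M$.

Now use the decomposition
\[
Q_R(M_0\oplus M_1)~=~Q_R(M_0)\oplus Q_R(M_1)\oplus(M_0\otimes_RM_1)~.
\]
On the last summand $f=(1,T)$, and $r=0$ because its target is an additive functor.
Passing to cofibres gives
\[
V'~=~\bigoplus_{k\geq0}\big(V_0^k\oplus V_1^k\oplus Y^k\big)~,\qquad
Y'~=~\bigoplus_{k\geq0}~\bigoplus_{i,j\in\{0,1\}}Y_{ij}^k~,
\]
with each $V_i^k$ a copy of $V$ and each $Y^k$, $Y^k_{ij}$ a copy of $Y$. The nonzero
components of the two maps $f',r':V'\to Y'$ are
\[
\begin{array}{ll}
f'~:&f:V_i^k\to Y_{ii}^k~,\qquad(1,T):Y^k\to Y_{01}^k\oplus Y_{10}^k~,\\[1ex]
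r'~:&r:V_i^{2k+j}\to Y_{ij}^k~.
\end{array}
\]
If $Y\simeq0$ then $Y'\simeq0$, and Theorem \ref{crit} gives $L$-exactness.

Conversely, suppose that $f'-r'$ is an equivalence. Give $V_i^k$, $Y^k$, $Y^k_{ij}$
the weights $2k+2i$, $2k+1$, $2k+i+j$ respectively. Then $f'$ preserves weights and
$r'$ halves them. So the terms of weights $1,2,4,\dots$ form a direct summand of the
map $f'-r'$, and this summand is an equivalence. It consists of the two zigzags
\[
\begin{array}{l}
Y^0_{01}\xleftarrow{~r~}V_0^1\xrightarrow{~f~}Y^1_{00}\xleftarrow{~r~}V_0^2
\xrightarrow{~f~}Y^2_{00}\xleftarrow{~r~}V_0^4\xrightarrow{~f~}\dots~,\\[1ex]
Y^0_{10}\xleftarrow{~r~}V_1^0\xrightarrow{~f~}Y^0_{11}\xleftarrow{~r~}V_1^1
\xrightarrow{~f~}Y^1_{11}\xleftarrow{~r~}V_1^3\xrightarrow{~f~}\dots~,
\end{array}
\]
together with $(1,T):Y^0\to Y_{01}^0\oplus Y_{10}^0$. The two zigzags are copies of
the same diagram. Let $W$ be its colimit, and let $\iota,\iota':Y\to W$ be the maps
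from the first and second copies of $Y$, so that $\iota r\simeq\iota'f$. We have shown
that
\[
(\iota,\iota T)~:~Y\ri W\oplus W
\]
is an equivalence.

This map underlies the equivariant map from $Y$ to the coinduced $\Z_2$-spectrum of
$W$ which is adjoint to $\iota$. So $Y$ is coinduced, and the norm $Y_\hZ\to Y^\hZ$ is
an equivalence. By \eqref{VY}, $r$ then restricts to an equivalence from the fibre of
$V\to Y^\hZ$ to $Y$. Its inverse gives a map $s:Y\to V$ with $rs\simeq1$ and
$fs\simeq0$. Therefore
\[
\iota~\simeq~\iota rs~\simeq~\iota'fs~\simeq~0~.
\]
The equivalence $(\iota,\iota T)$ is thus null, and $Y\simeq0$.
\end{proof}

\section{The localization exact sequence}

\begin{theorem}\label{suff}
Conditions {\rm (a)} and {\rm (b)} of Theorem \ref{C} imply that $Y\simeq0$ in the
periodic theory. Conditions {\rm (a)}, {\rm (b)} and {\rm (c)} imply that $Y\simeq0$ in
the nonperiodic theory. In either case $(A,\sigma)$ is $L$-exact, so that the sequence
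$(*)$ is defined and exact.
\end{theorem}

\begin{proof}
Write $M/2$ for the cone of $2:M\to M$. We shall use that the Tate construction of a
chain complex with $\Z_2$-action has homology killed by $2$.

We first show that $B\otimes_AA^\tZ\to B^\tZ$ is an equivalence. For $M\in D(A)$ put
\[
\Theta(M)~=~\cof\big(M\otimes_AA^\tZ\ri(M\otimes_AM)^\tZ\big)~.
\]
This is an exact functor which vanishes on perfect complexes, and
$4\pi_*\Theta(M)=0$. It vanishes on flat modules, because these are filtered colimits of
f.g.\ free modules and the Tate cohomology of $\Z[\Z_2]$-modules commutes with filtered
colimits. Hence it vanishes on bounded complexes of flat modules.

For an $A$-module $M$ we have $(B/2)\otimes_AM\simeq B\otimes_A(M/2)$, and the two
homology modules of $M/2$ are killed by $2$. So (b) shows that $B/2$ is equivalent to a
bounded complex of flat modules. Thus $\Theta(B)/2\simeq0$, and so $\Theta(B)\simeq0$.
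The equivariant map $B\otimes_AB\to B$ is an isomorphism on $\pi_0$, since $A\to B$ is a
ring epimorphism. By (a), $2$ is invertible on its fibre, so it induces an equivalence of
Tate constructions. This proves the claim.

If (c) holds then
$\pi_j(B\otimes_A\tau_{\geq m}A^\tZ)$ is the module $\Tor_0^A(B,\pi_jA^\tZ)$ for all
integers $j\geq m$, and is zero for $j<m$. Letting $m\to-\infty$ we find that
$B\otimes_A\tau_{\geq0}A^\tZ\simeq\tau_{\geq0}(B\otimes_AA^\tZ)$. So under the stated
hypotheses
\begin{equation}\label{bc}
B\otimes_AN_A~\simeq~N_B
\end{equation}
in both theories.

Next, let $J$ be the fibre of $\Lambda\to B$. Since $B\otimes_A\Lambda\simeq B$, the complex
$B\otimes_AJ$ is the fibre of $B\to B\otimes_AB$. By (a), $B\otimes_A(J/2)\simeq0$. The
complex $J/2$ is bounded below and its homology groups are $B$-modules. A lowest nonzero
one would survive in $B\otimes_A(J/2)$, so $J/2\simeq0$. As $N_A[1/2]\simeq0$ it follows that
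$J\otimes_AN_A\simeq0$, and hence $N\simeq N_B$ by \eqref{bc}. Using Lemma \ref{quot} and
\eqref{bc} once more,
\[
N\otimes_AN~\simeq~N_B\otimes_AN_A~\simeq~N_B\otimes_B(B\otimes_AN_A)~\simeq~
N_B\otimes_BN_B~.
\]
Thus $Y\simeq0$, and Theorem \ref{crit} applies.
\end{proof}

\begin{example}
Conditions (a), (b), (c) hold if $B$ is flat over $A$. They also hold if $1/2\in B$, with no
flatness assumption. Conditions (a), (b) hold for every stably flat localization of a ring of
finite weak global dimension.

Let $A$ be the integral group ring of a f.g.\ free group, let $\epsilon=\pm1$, and let $\sigma$
be the set of square matrices which augment to invertible matrices over $\Z$. This is the
localization of boundary link theory. It is stably flat \cite{FV}, and $A$ has global dimension
at most $2$. The modules $\wH^j(\Z_2;A)$ are $0$ or the trivial module $\Z_2$. They are therefore
$B$-modules, and (c) follows from stable flatness. So in this case $(*)$ is exact in both theories.
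\hfill$\Box$
\end{example}

The localizations of \S2 satisfy (a), and also (c) since $\wH^*(\Z_2;A)=0$. So (b) cannot be
omitted from Theorem \ref{C}. The next example deals with (a), and with the variable $t$ in
Theorem \ref{poly}. It combines the relation between localization and the plus construction
\cite{Dwyer} with a twisted form of Weiss's assembly theorem \cite{W92}.

\begin{example}\label{galois}
\emph{In the periodic theory there is an $L$-exact pair $(A,\sigma)$, with $A$ of finite global
dimension, such that $Y\not\simeq0$.}

Let $K=\F_8$ with the identity involution, let $\epsilon=1$, and let $\rho\cong\Z_3$ be the Galois
group of $K$ over $\F_2$. For a group $H$ with no elements of order $2$ and a morphism $H\to\rho$,
let $K_H$ be the skew group ring, with $\overline{ah}=h^{-1}a$. As a $\Z[\Z_2]$-module it is the sum
of $K$ and an induced module, so $N_{K_H}\simeq N_K$. The elements of $H$ are unitary in $K_H$, so the
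Poincar\'e functor $\Perf(K)\to\Perf(K_H)$ is $H$-invariant. The resulting map
\[
(N_K\otimes_KN_K)_{hH}\ri N_K\otimes_{K_H}N_K
\]
is an equivalence, by the bar resolution. By \eqref{Q} the corresponding map for $Q$ is an equivalence
too, and hence $F(K)_{hH}\simeq F(K_H)$.

Let $X=S^1\cup_3e^2$, which has fundamental group $\rho$ and universal cover equivalent to
$S^2\vee S^2$. By the Kan--Thurston theorem for finite complexes \cite{Maunder} there are a finite
aspherical complex and a map from it to $X$ which is onto on fundamental groups and is an isomorphism on
homology with all local coefficients from $X$. Let $G$ be the fundamental group of this complex, and let
$G_0=\ker(G\to\rho)$. Then $G$ is torsion-free of finite cohomological dimension, and has the mod $2$
homology of a point. The group $G_0$ is finitely generated, with the homology of $S^2\vee S^2$. In
particular it is perfect.

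Let $A=K_G$, a ring of finite global dimension, and let $\sigma$ be the set of square matrices which become
invertible over $K_\rho$. The augmentation ideal $\mathfrak a$ of $\Z[G_0]$ is finitely generated and
$\mathfrak a=\mathfrak a^2$. So a column $v$ of generators satisfies $(1-m)v=0$ for a matrix $m$ over
$\mathfrak a$. As $1-m\in\sigma$, the localization kills $\mathfrak a$, and $B=K_\rho$. The complex
$N_A\simeq N_B$ is already local, so $N=N_A$.

The map $F(\cG)\to F(B)$ is thus $F(K)_{hG}\to F(K)_{h\rho}$. Both $L_n(K)$ and $L^n(K)$ are $\Z_2$ for even
$n$ and $0$ for odd $n$, and the symmetrization map is zero. Hence $\pi_nF(K)=\Z_2$ for all $n$, necessarily
with trivial action. Since $G\to\rho$ is a mod $2$ homology isomorphism, $(A,\sigma)$ is $L$-exact. On the
other hand $G_0$ acts trivially on $N_K$, so that
\[
\pi_{n+3}Y~\cong~\big(H_2(G_0;\Z)\otimes_\Z\pi_n(N_K\otimes_KN_K)\big)_\rho~.
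\]
The group $\pi_n(N_K\otimes_KN_K)$ is a nonzero $K$-vector space with semilinear $\rho$-action, and so is a
free $\F_2[\rho]$-module. As $H_2(G_0;\Z)=\Z^2$ it follows that $Y\not\simeq0$.

By Theorem \ref{suff} this $L$-exact localization is not stably flat. By Theorem \ref{poly} the pair
$(A[t],\sigma)$ is not $L$-exact, although it satisfies (b).
\hfill$\Box$
\end{example}

The last example shows that (c) cannot be omitted.

\begin{example}
\emph{In the nonperiodic theory there is an injective localization of a hereditary ring for which
$\Gamma^0(A\to B)\to L^0_I(B)$ is not onto.}

Let $A$ be the group algebra over $\F_2$ of the free group on $g_1,g_2$, and let $\epsilon=1$. Let $\sigma$
consist of $1+g_1$, $1+g_2$, $g_1+g_2$ and their conjugates. The localization is injective, because $A$ embeds
in a division ring. Conditions (a), (b) hold, because $A$ is hereditary and $\Tor_1^A(B,B)=0$ for every
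localization \cite{NR01}. In particular $\Lambda=B$.

Here $\pi_0N_A$ is the trivial module $\F_2$, which vanishes after inverting $1+g_1$. So $N$ is $1$-connective,
and $N\otimes_AN$ and $Q_A(N)$ are $2$-connective. Hence $\pi_0F(\cG)=0$. By Proposition \ref{weiss}, every
element in the image of $\Gamma^0(A\to B)$ is the symmetrization of a quadratic class.

Let $k=\F_2(s)$. Give $M_2(k)$ the involution $\overline P=\omega P^t\omega$, where
\[
\omega=\begin{pmatrix}0&1\\1&0\end{pmatrix}~,\quad\text{and put}\quad
\xi_1=\begin{pmatrix}s&0\\0&1+s\end{pmatrix}~,\quad
\beta=\begin{pmatrix}0&1\\s&0\end{pmatrix}~,\quad\xi_2=\xi_1+\beta~.
\]
The matrices $\xi_1,\xi_2,\beta$ are invertible, and $\overline\xi_i=1+\xi_i$. So
$g_i\mapsto1+\xi_i^{-1}=\overline\xi_i\xi_i^{-1}$ defines a morphism of rings with involution $A\to M_2(k)$. It
sends $1+g_i$ to $\xi_i^{-1}$ and $g_1+g_2$ to $\xi_1^{-1}\beta\xi_2^{-1}$, so it extends to $B$. The element
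\[
b~=~(1+g_1)^{-1}+(1+g_2)^{-1}~=~(1+g_1)^{-1}(g_1+g_2)(1+g_2)^{-1}
\]
is a symmetric unit of $B$ with image $\beta$. Under Morita equivalence the form $\langle b\rangle$ is sent to
the form $\omega\beta=\diag(s,1)$ over $k$, whose determinant is not a square. The determinant
$L^0(k)\to k^\times/(k^\times)^2$ is trivial on symmetrizations of quadratic forms, since these are alternating.
So $\langle b\rangle$ is not in the image of $\Gamma^0(A\to B)$.
\hfill$\Box$
\end{example}

\end{document}
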